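\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sign changes and conformal maps]{Sign changes and the conformal maps
associated with Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonk showed that certain polymorphic functions, whose poles are the critical
points of $E_2$, $E_4$, $E_6$, are conformal maps between explicit circular arc
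triangles. We give a short proof that handles the three cases at once. The number
of preimages of a point is read off from five signs attached to the sides of a
pentagon.
\end{abstract}

\maketitle

\section{Introduction}

Bonk \cite{Bo25} located the critical points of the Eisenstein series $E_2$,
$E_4$, $E_6$ by identifying some associated functions as conformal maps. The
purpose of this paper is to give a simpler proof of his three mapping theorems.
All of them will follow from a single count of sign changes.

Let $\HH$ be the open upper half-plane and $\wC=\C\cup\{\infty\}$. For
$\tau\in\HH$ we put $q=e^{2\pi i\tau}$, and with $\sigma_k(n)=\sum_{m\mid n}m^k$
we define
\begin{gather*}
E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n,\qquad
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\\
E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n.
\end{gather*}
The functions in question are
\[
s_2^\pm=\tau+1/g_2^\pm,\qquad s_4=\tau+1/g_4,\qquad s_6=\tau+1/g_6,
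\]
where
\begin{equation}\label{eq:g}
g_2^\pm=\frac{\pi i}{6}\bigl(E_2\pm E_4^{1/2}\bigr),\quad
g_4=\frac{\pi i}{6}\Bigl(E_2-\frac{E_6}{E_4}\Bigr),\quad
g_6=\frac{\pi i}{6}\Bigl(E_2-\frac{E_4^2}{E_6}\Bigr).
\end{equation}
We write $s_2$ for the two-valued function on $\HH$ with the branches $s_2^\pm$.

By a \emph{circular arc triangle} we mean a closed Jordan region in $\wC$ bounded
by three circular arcs, where lines count as circles through $\infty$. A
\emph{conformal map} of one such triangle onto another is a homeomorphism that
takes vertices to vertices and is biholomorphic between the interiors. For
$M\subseteq\wC$ we denote the interior by $\inte M$ and the complex conjugate set
by $\ov M$.

Let $\rho=\frac12(1+i\sqrt3)$. We consider the triangles
\begin{align*}
T_0&=\{\tau\in\HH: 0\le\re\tau\le\tfrac12,\ |\tau|\ge1\}\cup\{\infty\},\\
U_0&=\{\tau\in\HH: 0\le\re\tau\le\tfrac12,\ |\tau-1|\ge1\}\cup\{0,\infty\},
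\end{align*}
with the vertices $\infty,i,\rho$ and $\infty,0,\rho$, respectively. On $U_0$ we
use the continuous branch of $E_4^{1/2}$ that is positive on the imaginary axis.
Values at the cusps $0$ and $\infty$ are limits from within the triangle. The
following theorems are \cite[Theorems 1.1, 1.4, 1.7]{Bo25}.

\begin{thm}\label{thm:s4}
The function $s_4$ is a conformal map of $T_0$ onto
\[
X_0=T_0\cup\{w\in\C:|w|\ge1,\ \re w\le0\},
\]
and it sends $\infty,i,\rho$ to $\infty,-i,\rho$.
\end{thm}

\begin{thm}\label{thm:s6}
The function $s_6$ is a conformal map of $T_0$ onto
\[
Y_0=T_0\cup\{w\in\C:|w|\ge1,\ \re w\ge\tfrac12\},
\]
and it sends $\infty,i,\rho$ to $\infty,i,\ov\rho$.
\end{thm}

\begin{thm}\label{thm:s2}
The functions $s_2^+$ and $s_2^-$ are conformal maps of $U_0$ onto
\begin{align*}
Z_0&=U_0\cup\{w\in\C:|w-1|\le1,\ \re w\le\tfrac12\},\\
Z_0'&=U_0\cup\{w\in\C:|w-1|\ge1,\ \re w\ge\tfrac12\},
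\end{align*}
respectively. Both send $\infty,0,\rho$ to $\infty,0,\ov\rho$.
\end{thm}

In \cite{Bo25} the image triangles are specified by their oriented boundaries.
Each boundary consists of a vertical ray, a circular arc, and another vertical
ray, and has the triangle on its left:
\[
\begin{array}{lll}
X_0:& -i\infty\to -i\to\rho\to+i\infty, &\text{clockwise on } |w|=1,\\
Y_0:& +i\infty\to i\to\ov\rho\to-i\infty, &\text{clockwise on } |w|=1,\\
Z_0:& +i\infty\to 0\to\ov\rho\to+i\infty, &\text{anti-clockwise on } |w-1|=1,\\
Z_0':& +i\infty\to 0\to\ov\rho\to-i\infty, &\text{clockwise on } |w-1|=1.
\end{array}
\]
(The statement about $s_2^-$ is \cite[Corollary 8.9]{Bo25}, where
``anti-clockwise'' should read ``clockwise''.) For us it is important that every
image is obtained by attaching a lune to one side of the source triangle.

We also derive the consequences stated in the introduction of \cite{Bo25}. Let
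\[
V_0=\{\tau\in\HH:0\le\re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}\cup\{0,1,\infty\},
\]
and let $\mathcal V$ be the family of triangles obtained from $V_0$ by repeated
reflection in the sides. These triangles tile $\HH$.

\begin{cor}\label{cor:values}
Let $V\in\mathcal V$. Then $\ov{s_4}$ maps $V$ anti-conformally onto
$\wC\setminus\inte V$, fixes the vertices, and maps each side homeomorphically
onto itself. Every $w\in\wC\setminus V$ has exactly two preimages under $s_6$ in
$\inte V$, counted with multiplicity.
\end{cor}

\begin{cor}\label{cor:crit}
Let $V\in\mathcal V$. The numbers of critical points of $E_2$, $E_4$, $E_6$ in
$V$ are $1,1,2$ if $\infty\notin V$, and $0,0,1$ if $\infty\in V$. All these
critical points are simple and lie in $\inte V$.
\end{cor}

Corollary~\ref{cor:crit} is due to Chen and Lin \cite{CL19,CL24} for $E_2$ and
$E_4$, and to Chen \cite{Ch25} and Bonk \cite{Bo25} for $E_6$.

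Bonk has two approaches to the mapping theorems. In the first he shows, for each
function separately, that it is a homeomorphism on the boundary, that it is
injective near the cusp, and that it has no poles in the interior. This uses
formulas for the derivatives $s_k'$ and the minimum principle, and it leads to an
application of the Argument Principle. The second approach uses Fuchsian
differential equations and Schwarz's theory of triangle maps. For $s_4$ and $s_6$
he also sketches how the relevant Schwarzian derivatives can be found from their
modularity. Steinmetz \cite{St26} starts from the Riemann maps between the
triangles and computes their Schwarzians; the expressions in terms of Eisenstein
series are quoted there from \cite{Bo25}.

We never differentiate the functions $s_k$, and we do not need to know in advance
that they are injective anywhere. The solutions of $s(\tau)=w$, where
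$s=\tau+1/g$, are the zeros of $F=g+1/(\tau-w)$. If we cut off two corners of the
triangle, then on each side of the resulting pentagon $\im(F\,d\tau)$ has a
constant sign, which can be seen from the position of $w$. These five signs
determine the number of zeros.

Several ingredients come from earlier work. The use of $\tau+kf/f'$ and its
equivariance to study critical points of a modular form $f$ of weight $k$ goes
back to Saber and Sebbar \cite{SS12}. The function $g=1/(s-\tau)$ appears, up to
sign, in Bonk's proof that there are no poles. Gun and Oesterl\'e \cite{GO22} and
van Ittersum and Ringeling \cite{IR22} count critical points in translates of the
fundamental domain, which amounts to solving $s(\tau)=w$ for rational $w$. They
too control the variation of an argument by the sign of an imaginary part on the
unit circle. Lemma~\ref{lem:count} is a form of the classical index count for
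critical points of harmonic functions (see \cite{Mo47,AM92}). What we add is the
use of this count for complex $w$, where it gives injectivity and the shape of the
image together.

The paper is organized as follows. Sections~\ref{sec:basic} and~\ref{sec:equi}
contain the facts about Eisenstein series that we need. The main argument is in
Section~\ref{sec:aux}. In Section~\ref{sec:maps} we deduce the theorems and then
the corollaries. Section~\ref{sec:rem} contains two remarks.

\section{Basic facts about Eisenstein series}\label{sec:basic}

We quote the following classical facts (see \cite{Za08}). The transformation laws
are
\begin{equation}\label{eq:trans}
E_2(-1/\tau)=\tau^2E_2(\tau)-\tfrac{6i}{\pi}\tau,\qquad
E_k(-1/\tau)=\tau^kE_k(\tau)\quad(k=4,6).
\end{equation}
The zeros of $E_4$ and $E_6$ are simple, and they form the orbits of $\rho$ and
$i$, respectively, under $\operatorname{PSL}_2(\Z)$. Ramanujan's identities
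\[
E_2'=\tfrac{\pi i}6(E_2^2-E_4),\quad E_4'=\tfrac{2\pi i}3(E_2E_4-E_6),\quad
E_6'=\pi i(E_2E_6-E_4^2)
\]
can be written as
\begin{equation}\label{eq:ram}
g_2^+g_2^-=\frac{\pi i}{6}E_2',\qquad g_4=\frac{E_4'}{4E_4},\qquad
g_6=\frac{E_6'}{6E_6}.
\end{equation}
As $\tau\to\infty$ in $U_0$, the $q$-expansions give
\begin{equation}\label{eq:cusp}
g_2^-,\ g_4,\ g_6=O(q),\qquad g_2^+=\tfrac{\pi i}{3}+O(q).
\end{equation}

\begin{lem}\label{lem:nonzero}
If $k\in\{2,4,6\}$ and $\im\tau\ge\sqrt3/2$, then $E_k'(\tau)\ne0$.
\end{lem}

\begin{proof}
We have $n\sigma_{k-1}(n)<2n^6\le2\cdot64^{n-1}$ and $|q|\le e^{-\pi\sqrt3}<1/192$.
So the first term of $\sum_{n\ge1}n\sigma_{k-1}(n)q^{n-1}$ is $1$, and the sum of
the others has modulus less than $2\sum_{n\ge2}3^{1-n}=1$.
\end{proof}

\section{Equivariance properties}\label{sec:equi}

The reflections in the sides of $T_0$ are
\[
\alpha(\tau)=-\ov\tau,\qquad \beta(\tau)=1/\ov\tau,\qquad \gamma(\tau)=1-\ov\tau.
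\]
They generate the extended modular group $\ov\Ga$. We have
$U_0=T_0\cup\beta(T_0)$, and $\beta$ interchanges the line $\re\tau=\frac12$ with
the circle $|\tau-1|=1$. The next lemma is known \cite{SS12,Bo25}; we include the
short proof.

\begin{lem}\label{lem:equi}
For $k=2,4,6$ and $\varphi\in\ov\Ga$ we have $s_k\circ\varphi=\varphi\circ s_k$ on
$\HH$, where for $k=2$ the sets of values agree. On $U_0\cap\HH$ we have
\begin{equation}\label{eq:swap}
g_2^\pm(\beta(\tau))=-\ov{\bigl(\tau^2g_2^\mp(\tau)+\tau\bigr)},\qquad
s_2^\pm\circ\beta=\beta\circ s_2^\mp.
\end{equation}
\end{lem}

\begin{proof}
Since the $q$-coefficients are real,
$E_k\circ\alpha=E_k\circ\gamma=\ov{E_k}$. Hence
$E_k(\beta(\tau))=\ov{E_k(-1/\tau)}$. By \eqref{eq:trans}, each function $g$ in
\eqref{eq:g} then satisfies
\[
g(\alpha(\tau))=g(\gamma(\tau))=-\ov{g(\tau)},\qquad
g(\beta(\tau))=-\ov{\bigl(\tau^2g(\tau)+\tau\bigr)},
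\]
up to an exchange of the branches if $k=2$. So $s=\tau+1/g$ commutes with $\alpha$
and $\gamma$. It commutes with $\beta$ because
\[
\frac1\tau-\frac1{\tau^2g+\tau}=\frac1{\tau+1/g}.
\]
On the connected set $(U_0\cap\HH)\setminus\{\rho\}$ the sign in
$E_4^{1/2}(\beta(\tau))=\pm\ov{\tau^2E_4^{1/2}(\tau)}$ is constant. Taking $\tau=i$,
we see that it is negative. Thus $\beta$ does exchange the branches, and
\eqref{eq:swap} follows.
\end{proof}

\section{Auxiliary results about conformal maps}\label{sec:aux}

Besides the Argument Principle we use two textbook theorems. The unit tangent of a
positively oriented, piecewise smooth Jordan curve turns by a total of $2\pi$, if
the exterior angles at the corners are included \cite[Section 4-5]{dC76}. A
biholomorphism between Jordan domains extends to a homeomorphism of their closures
(Carath\'eodory's theorem \cite[Theorem 2.6]{Po92}).

\begin{lem}\label{lem:count}
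Let $P\subseteq\C$ be a closed Jordan region bounded by finitely many circular
arcs, with all interior angles in $(0,\pi)$. On each side let $t$ be the positively
oriented unit tangent. Let $F\colon P\to\wC$ be continuous, meromorphic in
$\inte P$, and finite on $\partial P$. Suppose that $\im(Ft)$ has no zero on any
closed side, and that its sign changes at exactly $\nu$ corners. Then in $\inte P$,
counting multiplicities,
\[
\#\{\text{zeros of }F\}-\#\{\text{poles of }F\}=\nu/2-1.
\]
\end{lem}

\begin{proof}
Call the left-hand side $d$. We follow a continuous argument $\theta$ of $Ft$ once
around $\partial P$, letting $t$ turn through the exterior angle at each corner.
The argument of $F$ grows by $2\pi d$ and that of $t$ by $2\pi$. So $\theta$ grows
by $2\pi(d+1)$.

Along the sides $\theta$ avoids $\pi\Z$. At a corner it increases by less than
$\pi$. Hence it passes one point of $\pi\Z$ if the sign of $\im(Ft)$ changes there,
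and none otherwise. Therefore $2(d+1)=\nu$.
\end{proof}

Now let $T$ be $T_0$ or $U_0$. We label its two finite vertices $a$ and $b$ in any
way such that $a\in\HH$. Let $K$ be the circle that contains the side from $a$ to
$b$. Let $K_a$ and $K_b$ be the vertical lines through $a$ and $b$, with $\infty$
included, and put $\Sigma=K\cup K_a\cup K_b$. Let $S\subseteq K_a$ be the side of
$T$ from $a$ to $\infty$.

For $w\notin\Sigma$ we define signs $e(w),e_a(w),e_b(w)$. The sign is $+$ if $w$
lies on the same side of $K,K_a,K_b$, respectively, as $\inte T$, and it is $-$
otherwise. Let $L$ be the closure in $\wC$ of the set where $(e_a,e)=(-,+)$. This
is a lune with tips $a$ and $\ov a$, and it meets $T$ in $S$. So
\[
X=T\cup L
\]
is a circular arc triangle with the vertices $\infty,b,\ov a$, and
\begin{equation}\label{eq:geom}
\Sigma\cap\inte X=S\setminus\{a,\infty\},\qquad K_a\cap X=S\cup\ov S.
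\end{equation}

\begin{prop}\label{prop:main}
Let $g\colon T\setminus\{b,\infty\}\to\C$ be continuous, and holomorphic in
$\inte T$. Put $s=\tau+1/g$, and suppose that
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{h:sides} $s$ maps each side of $T$, with $b$ and $\infty$ omitted, into
the circle that contains this side;
\item\label{h:b} $\liminf_{\tau\to b}\re\bigl((\tau-b)g(\tau)\bigr)>0$;
\item\label{h:inf} $\tau g(\tau)\to0$ as $\tau\to\infty$;
\item\label{h:S} $g$ has no zero on $S\setminus\{\infty\}$.
\end{enumerate}
Then $s$ is a conformal map of $T$ onto $X$ that sends $\infty,b,a$ to
$\infty,b,\ov a$.
\end{prop}

\begin{proof}
By \ref{h:b} and \ref{h:inf}, $s$ extends continuously to $T$ with $s(b)=b$ and
$s(\infty)=\infty$. It has no other fixed point, because $g$ is finite. Since
$s(a)\in K\cap K_a=\{a,\ov a\}$, we get $s(a)=\ov a$.

\smallskip
\emph{Step 1: A point $w\notin\Sigma$ has exactly one preimage in $\inte T$ if
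$w\in X$, and none otherwise.} Consider
\[
F(\tau)=g(\tau)+\frac1{\tau-w}=\frac1{\tau-w}-\frac1{\tau-s(\tau)}.
\]
The zeros of $F$ are the solutions of $s(\tau)=w$. If $w\in T$, then $F$ has a
simple pole at $w$, and it has no other poles. We apply Lemma~\ref{lem:count} to
the pentagon
\[
P=\{\tau\in T\cap\C:\ |\tau-b|\ge\varepsilon,\ \im\tau\le R\},
\]
with $\varepsilon$ small and $R$ large. Its angle at $a$ is $\pi/3$, $\pi/2$, or
$2\pi/3$, and its other angles are equal or close to $\pi/2$. We determine the sign
of $\im(Ft)$ on each side.

On the top side $t=-1$, and $F(\tau)\sim1/\tau\sim-i/R$ by \ref{h:inf}. So the sign
is $+$.

On the small arc around $b$ we have $t=-i(\tau-b)/\varepsilon$, and so
$\varepsilon\im(Ft)=-\re((\tau-b)g(\tau))+o(1)$. By \ref{h:b} the sign is $-$.

Let $\tau$ lie on one of the three other sides. Let $C$ be the circle containing
this side, oriented by $t$, so that $T$ is on its left. The M\"obius transformation
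$M(z)=t/(\tau-z)$ sends $\tau$ to $\infty$, and $M(z)=-1/x+O(1)$ for
$z=\tau+xt+O(x^2)$ as $x\to0$. Hence $M$ maps $C$ to a horizontal line, and the
left side of $C$ to the half-plane above this line. Now
\[
F(\tau)\,t=M(w)-M(s(\tau)),
\]
and $M(s(\tau))$ is a finite point of the line by \ref{h:sides}. So the sign on
this side is $e_a(w)$, $e(w)$, or $e_b(w)$, according as $C$ is $K_a$, $K$, or
$K_b$.

In cyclic order the five signs are therefore
\[
\begin{array}{c|c|c|c|c}
\text{top}& K_a& K&\text{arc around }b& K_b\\ \hline
+&e_a(w)&e(w)&-&e_b(w)
\end{array}
\]
The last entry stands between a $-$ and a $+$, so it accounts for exactly one
change. Among the first four entries there are three changes if
$(e_a,e)=(-,+)$, and there is one change otherwise. In terms of indicator
functions, $\nu=2+2\cdot\one_L(w)$. By Lemma~\ref{lem:count}, the number of zeros
of $F$ in $\inte P$ is
\[
\one_T(w)+\one_L(w)=\one_X(w).
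\]
This holds for all small $\varepsilon$ and large $R$, which proves Step~1.

\smallskip
\emph{Step 2: $s$ maps $\inte T$ bijectively onto $\inte X$.} On $\inte T$ the
function $s$ is meromorphic and non-constant, hence open. If it took some value
twice, it would take all nearby values twice, contrary to Step~1. So it is
injective there. Step~1 also shows that the open set $s(\inte T)$ agrees with $X$
outside the nowhere dense set $\Sigma$. Hence $s(\inte T)\subseteq\inte X$, and
$s(T)=X$ by compactness.

It remains to see that $s(\partial T)$ misses $\inte X$. For the sides on $K$ and
$K_b$ this follows from \ref{h:sides} and \eqref{eq:geom}. By \ref{h:sides},
\ref{h:S}, and \eqref{eq:geom}, the connected set $s(S\setminus\{\infty\})$ lies in
$(S\cup\ov S)\setminus\{\infty\}$, which is a union of two disjoint closed rays. It
contains $\ov a$, and so it lies in $\ov S\subseteq\partial X$. This proves Step~2.

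\smallskip
By Carath\'eodory's theorem, the continuous extension of the biholomorphism
$s\colon\inte T\to\inte X$ is a homeomorphism of $T$ onto $X$.
\end{proof}

\section{Mapping behavior of $s_4$, $s_6$, and $s_2$}\label{sec:maps}

We apply Proposition~\ref{prop:main} with the following data:
\[
\begin{array}{c|ccc|c}
g&T&a&b&X\\ \hline
g_4&T_0&i&\rho&X_0\\
g_6&T_0&\rho&i&Y_0\\
g_2^-&U_0&\rho&0&Z_0'
\end{array}
\]
In all three cases \ref{h:inf} holds by \eqref{eq:cusp}, and \ref{h:S} holds by
\eqref{eq:ram} and Lemma~\ref{lem:nonzero}.

\begin{proof}[Proof of Theorems~\ref{thm:s4} and~\ref{thm:s6}]
Let $k\in\{4,6\}$. The only zero of $E_k$ in $T_0$ is $b$. So
$g_k=E_k'/(kE_k)$ is holomorphic at all other finite points of $T_0$, and
$(\tau-b)g_k(\tau)\to1/k$ as $\tau\to b$. This gives \ref{h:b}. Condition
\ref{h:sides} holds because $s_k$ commutes with the reflections in the sides of
$T_0$.
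\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s2}]
The functions $g_2^\pm$ are continuous on $U_0\cap\HH$ and holomorphic in
$\inte U_0$. On the two vertical sides $E_4$ is real, tends to $1$ at $\infty$, and
vanishes only at $\rho$. So $E_4^{1/2}$ is real there and $g_2^\pm$ are purely
imaginary. Hence both $s_2^+$ and $s_2^-$ map each vertical side into its own line.
The third side is the image under $\beta$ of the side on $\re\tau=\frac12$. Since
$s_2^-=\beta\circ s_2^+\circ\beta$, condition \ref{h:sides} holds for $s_2^-$ on
this side as well.

Let $\tau\to0$ in $U_0$. Then $\beta(\tau)\to\infty$, and so
$\tau^2g_2^-(\tau)\to\pi i/3$ by \eqref{eq:swap} and \eqref{eq:cusp}. As
$\arg\tau\to\pi/2$, we get $\tau g_2^-(\tau)\sim\pi/(3|\tau|)$. This gives
\ref{h:b}.

The statement about $s_2^-$ follows. The statement about
$s_2^+=\beta\circ s_2^-\circ\beta$ is a consequence, because $\beta(U_0)=U_0$ and
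$\beta(Z_0')=Z_0$, while $\beta$ interchanges $0$ and $\infty$ and fixes $\rho$ and
$\ov\rho$.
\end{proof}

\subsection*{Global mapping behavior}
Let $G$ be the group of order six generated by $\beta$ and $\gamma$, and let $G^+$
be its subgroup of order three. The group $G$ acts as the full permutation group
on $\{0,1,\infty\}$. The triangle $V_0$ is tiled by the $G$-images of $T_0$, and
also by the $G^+$-images of $U_0$. The circles $|w|=1$, $|w-1|=1$, and
$\re w=\frac12$ cut $\wC$ into six lunes with tips $\rho,\ov\rho$. We call them
\emph{chambers}; $G$ permutes them simply transitively. Up to boundaries,
\begin{itemize}
\item $X_0$ is a chamber with $\ov{T_0}$ removed;
\item $Y_0$ consists of $T_0$ and two chambers;
\item $Z_0$ consists of $U_0$ and one chamber, and $Z_0'=\beta(Z_0)$.
\end{itemize}
We regard $s_2$ as a meromorphic function on the Riemann surface of $E_4^{1/2}$,
which over $V_0$ is a double cover branched at $\rho$. We add up the images of the
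tiles, using Lemma~\ref{lem:equi}. For $w$ outside finitely many circles, the
number of solutions of $s_k=w$ over $V_0$ is then
\begin{equation}\label{eq:deg}
\begin{cases}
1-\one_{\ov{V_0}}(w)&\text{for }k=4,\\
2+\one_{V_0}(w)&\text{for }k=6,\\
1+2\cdot\one_{V_0}(w)&\text{for }k=2.
\end{cases}
\end{equation}
The boundary of $V_0$ consists of the $G$-images of the side of $T_0$ on the
imaginary axis. So by the theorems, $\ov{s_4}$, $s_6$, and the branches of $s_2$
map each side of $V_0$ homeomorphically onto itself and fix the vertices. By the
Argument Principle, the number of solutions of $s_k=w$, counted with multiplicity,
is locally constant off the image of the boundary. Hence \eqref{eq:deg} holds with
multiplicities for all $w\notin\partial\ov{V_0}$ if $k=4$, and for all
$w\notin\partial V_0$ if $k=2,6$, and the solutions lie over $\inte V_0$. The
elements of $\ov\Ga$ commute with complex conjugation and with $s_k$. So all of
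this remains true for every $V\in\mathcal V$ in place of $V_0$.

\begin{proof}[Proof of Corollary~\ref{cor:values}]
The claim about $s_6$ is contained in \eqref{eq:deg}. The open set $s_4(\inte V)$
misses $\inte\ov V$ by \eqref{eq:deg}, and so it misses $\ov V$. Thus $s_4$ maps
$\inte V$ bijectively onto $\wC\setminus\ov V$, and $\partial V$ bijectively onto
$\partial\ov V$. As $s_4$ is continuous on the compact set $V$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
By \eqref{eq:ram}, and because the zeros of $E_4$ and $E_6$ are simple, the order
of vanishing of $E_k'$ at a point of $\HH$ equals the total order of the poles of
$s_k$ over this point. If $\infty\notin V$, then \eqref{eq:deg} with $w=\infty$
gives the numbers $1,1,2$, counted with multiplicity, and shows that the critical
points lie in $\inte V$.

If $\infty\in V$, then by periodicity we may assume that $V=V_0$. A pole has the
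form $\varphi(\tau)$, where $\varphi\in G$, $\tau\in T_0\cap\HH$, and $s_k$ takes
the value $\varphi^{-1}(\infty)\in\{0,1,\infty\}$ at $\tau$. The triangles $X_0$,
$Z_0$, $Z_0'$ contain these values only as images of cusps. So there is no pole for
$k=2,4$. For $k=6$ the only possibility is the point $\tau_1\in T_0$ with
$s_6(\tau_1)=1$, which lies on the open arc of the unit circle from $i$ to $\rho$.
The two elements of $G$ that send $1$ to $\infty$ differ by $\beta$, which fixes
$\tau_1$. So there is exactly one pole, and it lies in $\inte V_0$.

It remains to show that the poles of $s_6$ are simple. On the orbits of $i$ and
$\rho$ the values of $s_6$ are finite by Theorem~\ref{thm:s6} and equivariance.
Near every other point of $\HH$ the map $s_6$ is injective by
Theorem~\ref{thm:s6} and the reflection principle.
\end{proof}

\section{Remarks}\label{sec:rem}

1.~For $k=4,6$ the function $F$ in Step~1 is the logarithmic derivative of
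$(\tau-w)E_k^{1/k}$. So the solutions of $s_k(\tau)=w$ are the critical points of
the harmonic function
\[
u(\tau)=\log|\tau-w|+\tfrac1k\log|E_k(\tau)|,
\]
and $\im(Ft)$ is the outer normal derivative of $u$. The two fixed signs express
that $u$ tends to $+\infty$ at the cusp and to $-\infty$ at the zero of $E_k$.

\smallskip
2.~Lemma~\ref{lem:nonzero} is a crude estimate of the kind that Bonk mentions, and
chooses to avoid, as a way of excluding poles. We need it only on the side $S$,
where it rules out a slit along $S$ in the image. The injectivity of $s$ on
$\inte T$ and the identity $s(T)=X$ do not depend on it.

\end{document}
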